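\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\isp}{\mathrm{I}_{\mathrm{sp}}}
\newcommand{\chig}{\chi_{\mathrm{g}}}
\newcommand{\chib}{\chi_{\mathrm{b}}}
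\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\vrv}{vrv}
\DeclareMathOperator{\vv}{val}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gsk}{\mathbf{K}_+}
\DeclareMathOperator{\ggk}{\mathbf{K}}

\title[A short construction of additive invariants]{A short construction of additive invariants in o-minimal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yin's theorem that, in a power-bounded $T$-convex valued field, the Grothendieck semiring of the $\VF$-sort is isomorphic to that of the $\RV$-sort modulo blowups. Replacing the valuation ring by a closed or an open interval in a defining formula yields two Euler characteristics. Together with dimension they classify definable sets up to definable bijection, and the theorem reduces to a comparison of two abelian groups with two generators each. The classification holds for every $T$-convex valued field, power-bounded or not.
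\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hrushovski and Kazhdan \cite{HK} described the definable sets in an algebraically closed valued field of residue characteristic $0$, up to definable bijection, in terms of the leading term sort. Yin obtained such a description for polynomially bounded $T$-convex valued fields \cite{Yin13}, for example $\mathbb{R}(\!(t^{\mathbb{Q}})\!)$, and later for power-bounded ones \cite{Yin17}. Stout and Vermeulen \cite{SV} have since extended it to all effective $1$-h-minimal theories of equicharacteristic $0$. These proofs share a plan: analyze definable bijections in one variable, prove a Fubini theorem, and factor an arbitrary bijection into maps that move one coordinate at a time. We show that in the o-minimal case all three parts of this plan can be avoided.

Let $\VF$ be a power-bounded $T$-convex valued field with valuation ring $\OO$ and maximal ideal $\MM$, and let $\rv : \VF^\times \to \RV^\times = \VF^\times/(1+\MM)$ be the quotient map. The definable sets of the two sorts form a category $\VF_*$, filtered by dimension, and a category $\RV[*]$, graded by ambient dimension. Pulling back along $\rv$ sends an object $\mathbf U$ of the second to an object $\LL\mathbf U$ of the first. The translation from $1+\MM$ onto $\MM$ is recorded in $\RV[*]$ by an operation called blowup, and $\isp$ is the relation of having isomorphic iterated blowups. The main theorem of \cite{Yin13} (Proposition~5.26 and Theorem~5.27 there; see also \cite[Theorem~5.40]{Yin17}) says that $\LL$ induces the inverse of an isomorphism of Grothendieck semirings
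\[
\int_+ : \gsk \VF_* \longrightarrow \gsk \RV[*]/\isp
\]
which respects the filtrations. This is Theorem~\ref{main} below. Our proof goes as follows.

\begin{enumerate}[{Step} 1.]
\item In a quantifier-free definition of a set, we replace $\OO$ by $[-\rho,\rho]$ or by $(-\rho,\rho)$, where $\rho$ lies just above $\OO$. The resulting o-minimal set depends on the definition, but its Euler characteristic does not. This comes down to a statement about one monotone function (Lemma~\ref{key}). We obtain two invariants $\chig$ and $\chib$. Definable bijections preserve them because such bijections are piecewise o-minimal.

\item A set of dimension $k \geq 1$ contains a copy of every set of dimension $\leq k$, and the same holds in $\RV[*]$ modulo $\isp$. For a formal reason (Lemma~\ref{cuntz}), it is then enough to compare Grothendieck \emph{groups}. Each of these is generated by two elements, and on the $\VF$-side the generators are independent by Step~1.

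\item The lifts of two isomorphic objects of $\RV[k]$ become isomorphic after multiplication by $(1+\MM)^k$. This factor can be cancelled, since its Euler characteristics are $\pm 1$. So $\LL$ is defined on isomorphism classes. It matches the two pairs of generators, and the theorem follows.
\end{enumerate}

The isomorphism $\ggk\VF_* \cong \Z[X]/(X+X^2)$ of \cite[Theorem~5.29]{Yin13} comes with the proof, and so do explicit formulas for its two specializations to $\Z$. Besides textbook o-minimality we quote only Facts~\ref{qe} and~\ref{sorts}, which are foundational results on $T$-convexity from \cite{DL95,Dries97}. We do not need special bijections, the valuation property, the Jacobian property, two-sorted quantifier elimination, dimension theory in $\RV$, or the tensor product decomposition of $\gsk\RV[*]$.

Several of the ideas have earlier sources. Intervals are substituted for $\OO$ or $\MM$ by Fichou and Shiota \cite{FS}, Yin \cite{Yin18}, and Freni \cite{Freni}. For certain Milnor fibers, Fichou and Yin \cite{FY} identify the Euler characteristic given by motivic integration with that of such a substitute. Here the substitution is used to construct the invariants, for all definable sets. Lemma~\ref{cuntz} is Cuntz's argument from the $K$-theory of purely infinite simple $C^*$-algebras \cite{Cuntz}; see \cite{AGP} for rings. Theorem~\ref{class} is the analogue of the classification of o-minimal sets by dimension and Euler characteristic \cite[Chapter~8, (2.11)]{Dries98}. The computation in Lemma~\ref{rvgen} is modeled on that for semilinear sets \cite{KF,Mar}, and a similar straightening of cells, in the $\VF$-sort, appears in \cite{Yin18}.

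Power-boundedness enters only through the generators on the $\RV$-side. Thus the classification of definable sets and the computation of $\ggk \VF_*$ remain valid if $T$ defines an exponential function, a case left open in \cite{Yin13,Yin17}. On the other hand, the method depends on o-minimality, so it does not recover the results of \cite{HK,SV} for other valued fields. We also do not treat the variant with volume forms or the zeta functions of \cite[\S\S5.3, 6]{Yin13}.

\section{Preliminaries}

Let $T$ be a complete o-minimal $\LT$-theory extending the theory of real closed fields. After an extension by definitions, $T$ is universal and eliminates quantifiers. A convex subring of a model of $T$ is \emph{$T$-convex} if it is closed under all total continuous unary functions that are $\LT$-definable without parameters. The theory of models of $T$ with a predicate for a proper $T$-convex subring is denoted by $T_{\mathrm{convex}}$.

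We fix a sufficiently saturated model $(\VF,\OO)$ of $T_{\mathrm{convex}}$, with maximal ideal $\MM$, residue field $\K$, and valuation $\vv : \VF^\times \to \Gamma$, written additively. Set $\RV = \RV^\times \cup \{0\}$ and $\rv(0)=0$. The set $\RV$ inherits a total ordering from $\VF$ and contains $\K$. A superscript $+$ denotes the positive part of a set. The valuation induces an order-reversing homomorphism $\vrv : \RV^+ \to \Gamma$ with kernel $\K^+$.

\begin{conv}
Fix a small $\LT$-substructure $\cS$ of $\VF$ that contains an element $\imath \in \MM^+$. \emph{Definable} means definable in $(\VF,\OO)$ over $\cS$, with $\RV$ and $\Gamma$ as imaginary sorts, and \emph{$T$-definable} means $\LT$-definable over $\cS$. We say \emph{parametrically definable} when arbitrary parameters are allowed. \emph{Piecewise} refers to a finite definable partition.
\end{conv}

The primitives of the two-sorted language of \cite{Yin13} are definable in this sense, and the base structures allowed in \cite[\S5]{Yin13} are those generated by such an $\cS$. So our definable sets are the ones in Yin's theorem.

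We use o-minimal monotonicity, cell decomposition, dimension, and the Euler characteristic $\chi$ as in \cite[Chapters~3 and~4]{Dries98}. A point, an open interval, and a half-open interval have Euler characteristics $1$, $-1$, and $0$. The fibers of a parametrically $\LT$-definable map $X \to Y$ have finitely many Euler characteristics, each attained on a set that is $\LT$-definable over the same parameters. If all of them equal $c$ then $\chi(X) = c\chi(Y)$; we call this the \emph{product formula}. Open intervals are uniformly definably bijective to $\VF$. Hence a $T$-definable cell whose first projection is $I$ is $T$-definably bijective over $I$ to some $I \times \VF^d$, and a $d$-dimensional one is $T$-definably bijective to $\VF^d$.

\begin{fact}[{\cite[(3.10), (3.14)]{DL95}}]\label{qe}
The theory $T_{\mathrm{convex}}$ eliminates quantifiers. In each of its models, every parametrically definable subset of the line is a finite union of convex sets.
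\end{fact}

Thus every $\LT$-substructure of $\VF$ containing $\imath$ is, with the trace of $\OO$, an elementary substructure of $(\VF,\OO)$. In particular, every nonempty definable set has a definable point. By saturation, the fibers of a finite-to-one definable map have bounded size. Ordering them lexicographically, we see that such a map is piecewise injective.

\begin{fact}[{\cite[Theorems~A and~B, Proposition~5.8]{Dries97}}]\label{sorts}
Suppose that $T$ is power-bounded with field of exponents $\Lambda$. In every model of $T_{\mathrm{convex}}$:
\begin{enumerate}[(i)]
\item every parametrically definable subset of $\K$ is a finite union of points and intervals;
\item every parametrically definable subset of $\Gamma^n$ is semilinear, that is, a Boolean combination of sets given by affine equations and inequalities in the ordered $\Lambda$-vector space $\Gamma$;
\item every parametrically definable function $\K \to \Gamma$ has finite image.
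\end{enumerate}
\end{fact}

Polynomially bounded theories are power-bounded. The power functions $x^\lambda$, $\lambda \in \Lambda$, are $\LT$-definable without parameters, and $\vv(x^\lambda) = \lambda\vv(x)$; see \cite[\S3]{Dries97}. Each has a Lipschitz constant on $[1/2,2]$ that is $\LT$-definable without parameters and hence lies in $\OO$. So it preserves $1+\MM$ and induces a function on $\RV^+$.

The following consequence of Fact~\ref{qe} is well known (compare \cite[\S2]{Dries97}).

\begin{lem}\label{skolem}
Let $B \sub \VF^n$ be definable. Every definable function $B \to \VF^m$ agrees piecewise with $T$-definable functions $\VF^n \to \VF^m$. Every definable function $B \to \RV^m$ is piecewise of the form $\rv \circ g$ with $g : \VF^n \to \VF^m$ $T$-definable.
\end{lem}
\begin{proof}
Call the function $F$, and let $a \in B$. The substructure generated by $\cS$ and $a$ is elementary, so it contains a solution $y$ of $y = F(a)$, respectively of $\rv(y) = F(a)$. This solution is $g(a)$ for a tuple $g$ of $\LT$-terms over $\cS$. By compactness, finitely many such $g$ suffice for all $a$.
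\end{proof}

In a commutative monoid $Q$, write $x \leq y$ if $y = x+z$ for some $z \in Q$. Call $x$ \emph{full} if $y \leq x$ for all $y \in Q$. Let $Q^{\gp}$ be the groupification of $Q$. Two elements $y_1$, $y_2$ have the same image in $Q^{\gp}$ if and only if $y_1+z = y_2+z$ for some $z$.

\begin{lem}[after Cuntz]\label{cuntz}
If $Q$ has a full element, then its full elements map bijectively onto $Q^{\gp}$.
\end{lem}
\begin{proof}
Fix a full $x$. For each $z$ we have $x+z \leq x$, so there is a $z'$ with $x+z+z' = x$. Every full $y$ has $x$ as a summand, so $y+z+z' = y$. If $y_1$, $y_2$ are full and $y_1+z = y_2+z$, adding $z'$ therefore gives $y_1=y_2$. Since $z'$ represents $-z$, every element of $Q^{\gp}$ is represented by some $y \in Q$, and hence by the full element $y+x+x'$.
\end{proof}

\section{Classifying definable subsets in $\VF$}

In this section $T$ need not be power-bounded.

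\begin{defn}[$\VF$-categories]
An object of $\VF_*$ is a definable set $A \sub \VF^n \times \RV^m$ whose projection to $\VF^n$ is finite-to-one. The morphisms are the definable bijections. For nonempty $A$, the \emph{dimension} $\dim A$ is the largest $d$ such that, for some $t \in \RV^m$, some projection of the fiber $A_t \sub \VF^n$ to $d$ coordinates has nonempty interior; also $\dim\emptyset = -\infty$. The objects of dimension $\leq k$ form the full subcategory $\VF[k]$.
\end{defn}

For these categories and those of the next section, $\gsk$ denotes the monoid of isomorphism classes under disjoint union, and $\ggk$ its groupification. The cartesian product makes $\gsk\VF_*$ a semiring, whose unit $1$ is the class of a point. We set
\[
w = [\MM^+].
\]

\begin{nota}
By saturation, fix $\rho \in \VF$ such that $\rho > \OO$, and $\rho < a$ for every $a \in \cS$ with $a > \OO$. Below, $D$ stands for one of the three sets
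\[
\OO, \qquad D_{\mathrm g} = [-\rho,\rho], \qquad D_{\mathrm b} = (-\rho,\rho).
\]
A \emph{presentation} $\phi$ is a formal Boolean combination of conditions $x \in X$ and $p(x) \in P$, where $X \sub \VF^n$ and $p : \VF^n \to \VF$ are $T$-definable and $P$ is a symbol. Let $\phi(D) \sub \VF^n$ be the set obtained by reading $P$ as $D$. By Fact~\ref{qe}, every definable subset of $\VF^n$ has the form $\phi(\OO)$.
\end{nota}

Each $D$ is convex and symmetric, contains $0$, and omits $1/\imath$. So a conjunction of conditions $p_i(x) \in D$ says that $\max_i |p_i(x)| \in D$, and a conjunction of conditions $q_j(x) \notin D$ says that $\min_j |q_j(x)| \notin D$. For empty conjunctions we use the constants $0$ and $1/\imath$. By disjunctive normal form, $\phi(D)$ is therefore a finite disjoint union of sets
\begin{equation}\label{basic}
\{x \in X : p(x) \in D,\ q(x) \notin D\},
\end{equation}
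where $X$ and $p,q : X \to [0,\infty)$ are $T$-definable and do not depend on $D$.

\begin{lem}\label{dim}
Every object $A$ of $\VF_*$ is isomorphic to a set $B$ in a power of $\VF$ for which there are $T$-definable sets $X \sub B \sub Y$ with $\dim X = \dim Y = \dim A$. Isomorphic objects have the same dimension.
\end{lem}
\begin{proof}
First let $B = \phi(\OO) \sub \VF^n$ be nonempty. Decompose $\VF^n$ into $T$-definable cells that are compatible with the sets in $\phi$ and on which the functions in $\phi$ are continuous. Since $\OO$ is open and closed, $B$ meets each cell in a relatively open set. Let $Y$ be the union of the cells that meet $B$. Intersecting one of largest dimension with a suitable definable open box gives $X \sub B$ with $\dim X = \dim Y$. Thus $\dim B$ is the least dimension of a $T$-definable superset of $B$. So, for sets in powers of $\VF$, the dimension of a finite union is the maximum of the dimensions, and by Lemma~\ref{skolem} definable maps do not raise dimension.

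By Lemma~\ref{skolem}, a general nonempty $A$ is a finite disjoint union of graphs of functions $\rv \circ g_i$ on definable sets $B_i \sub \VF^n$, with $g_i$ $T$-definable. It is isomorphic to $B = \bigcup_i B_i \times \{i\}$, and $\dim A \leq \dim \bigcup_i B_i = \dim B$. Some $B_i$ contains a cell of dimension $\dim B$ on which every coordinate of $g_i$ is continuous and of constant sign. On this cell $\rv\circ g_i$ is locally constant, so $\dim A = \dim B$. Both assertions now follow from the first paragraph.
\end{proof}

\begin{lem}\label{vfgen}
Let $k \geq 1$. The full elements of $\gsk\VF[k]$ are the classes of dimension $k$, and the group $\ggk\VF[k]$ is generated by $1$ and $w$.
\end{lem}
\begin{proof}
Splitting the line at $0$ gives
\begin{equation}\label{line}
[\VF] = 2[\VF]+1.
\end{equation}
So every finite sum of classes $[\VF^d]$ with $d \leq k$ is $\leq [\VF^k]$. By Lemma~\ref{dim} and cell decomposition, $[A] \leq [\VF^k]$ if $\dim A \leq k$, and $[\VF^k] \leq [A]$ if $\dim A = k$. Hence the classes of dimension $k$ are full. Those of smaller dimension are clearly not.

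By Lemma~\ref{dim}, the group is generated by the sets \eqref{basic} with $D = \OO$ and $\dim X \leq k$. Such a set is the complement of $\{\max(p,q) \in \OO\}$ in $\{p \in \OO\}$, so we need only consider sets $\{x \in X : p(x) \in \OO\}$. Decompose $\{(p(x),x) : x \in X\}$ into cells. This expresses the class of our set as a sum of classes $[(I \cap \OO) \times \VF^d]$ of dimension $\leq k$, where $I \sub [0,\infty)$ is a $T$-definable point or open interval. By \eqref{line}, such a class equals $(-1)^d[I \cap \OO]$ in the group, and an open interval has class $-1$. Finally, $I \cap \OO$ is empty, or equal to $I$, or of the form $(a,\infty) \mi \{1/x : x \in \MM^+\}$ with $a \in \OO$. In the last case its class is $-1-w$.
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{key}
If the set \eqref{basic} is empty for $D = \OO$, then the sets
\[
E_{\mathrm g} = \{x \in X : p(x) \leq \rho < q(x)\}, \qquad E_{\mathrm b} = \{x \in X : p(x) < \rho \leq q(x)\}
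\]
obtained for $D = D_{\mathrm g}$ and $D = D_{\mathrm b}$ have Euler characteristic $0$.
\end{lem}
\begin{proof}
Partition the image of $(p,q)$ into $T$-definable cells over which the fibers have constant Euler characteristic. By the product formula, we may assume that $X \sub [0,\infty)^2$ is a cell and $p$, $q$ are the two coordinates. Thus $X$ is the graph of a function $\beta$, or the band between two functions $0 \leq \alpha < \beta$, over a point or open interval $I$ with endpoints in $\cS \cup \{\infty\}$. After subdividing $I$, each of these continuous functions is constant or strictly monotone.

If $I$ does not meet $\OO$, then it lies above $\rho$ and both sets are empty. So let $a \in I \cap \OO$. By hypothesis, the fibers of $X$ over $I \cap \OO$ are contained in $\OO$. Hence $\beta \neq \infty$, and the bounding functions map $I \cap \OO$ into $\OO$.

Suppose that $X$ is the graph of $\beta$. We may assume that $b \leq \rho \leq \beta(b)$ for some $b \in I$, since otherwise both sets are empty. Then $\beta(b) \notin \OO$, so $b > \OO$. It follows that $[b,\rho]$ contains no element of $\cS$, and hence $\rho \in I$. Since $a < b$ and $\beta(a) < \rho \leq \beta(b)$, the function $\beta$ is strictly increasing and takes the value $\rho$ at some $c \leq b \leq \rho$. So $E_{\mathrm g}$ and $E_{\mathrm b}$ project bijectively onto $(c,\rho]$ and $[c,\rho)$. These are half-open or empty, and have Euler characteristic $0$.

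Suppose that $X$ is a band. The fiber of $E_{\mathrm g}$ over $s \in I$ is an open interval if $s \leq \rho < \beta(s)$, and is empty otherwise. The fiber of $E_{\mathrm b}$ is an open interval if $s < \rho \leq \alpha(s)$, and is half-open or empty otherwise. Hence
\begin{align*}
\chi(E_{\mathrm g}) &= -\chi\{s \in I : s \leq \rho < \beta(s)\},\\
\chi(E_{\mathrm b}) &= -\chi\{s \in I : s < \rho \leq \alpha(s)\}.
\end{align*}
Both vanish by the previous case, applied to the graphs of $\beta$ and $\alpha$.
\end{proof}

\begin{prop}\label{euler}
There are semiring homomorphisms $\chig, \chib : \gsk\VF_* \to \Z$ such that, for every presentation $\phi$,
\[
\chig(\phi(\OO)) = \chi(\phi(D_{\mathrm g})), \qquad \chib(\phi(\OO)) = \chi(\phi(D_{\mathrm b})).
\]
They satisfy $\chig(w) = -1$ and $\chib(w) = 0$.
\end{prop}
\begin{proof}
Let $D$ be $D_{\mathrm g}$ or $D_{\mathrm b}$. By Lemma~\ref{key}, $\theta(\OO) = \emptyset$ implies $\chi(\theta(D)) = 0$ for every presentation $\theta$. If $\phi(\OO) = \psi(\OO)$, we apply this to $\phi \wedge \neg\psi$ and $\psi \wedge \neg\phi$ and obtain $\chi(\phi(D)) = \chi(\psi(D))$. So the formulas define functions on definable subsets of powers of $\VF$. Like $\chi$, they vanish on $\emptyset$, satisfy inclusion--exclusion, and are multiplicative.

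Let $G$ be the graph of a definable bijection $B \to B'$ between such sets. By symmetry, it suffices to show that $G$ and $B$ have the same invariants. By Lemma~\ref{skolem} and additivity, we may assume that the bijection is the restriction of a $T$-definable function $g$. If $\phi$ presents $B$, then $\psi = \phi \wedge (y = g(x))$ presents $G$, and $\psi(D)$ projects bijectively onto $\phi(D)$. So $\chi(\psi(D)) = \chi(\phi(D))$. By Lemma~\ref{dim}, the invariants are now defined on all of $\gsk\VF_*$.

The set $\MM^+$ is presented by $x > 0 \wedge 1/x \notin P$, where $1/0 = 0$. The two substitutions turn it into $(0,1/\rho)$ and $(0,1/\rho]$.
\end{proof}

\begin{thm}\label{class}
For $k \geq 1$, the group $\ggk\VF[k]$ is free on $1$ and $w$, and the isomorphism classes of dimension $k$ map bijectively onto it. Two objects of $\VF_*$ are isomorphic if and only if they have the same $\dim$, $\chig$, and $\chib$.
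\end{thm}
\begin{proof}
The map $(\chig,\chib)$ sends the generators $1$, $w$ to the basis $(1,1)$, $(-1,0)$ of $\Z^2$. So it is an isomorphism $\ggk\VF[k] \to \Z^2$, and Lemmas~\ref{cuntz} and~\ref{vfgen} give all the assertions in positive dimension. An object of dimension $\leq 0$ is a finite set of definable points, and $\chig$ is its cardinality.
\end{proof}

\begin{exam}
The values of $(\chig,\chib)$ on $\VF$, $\OO$, $\MM$ are $(-1,-1)$, $(1,-1)$, $(-1,1)$. So no two of these sets are isomorphic, but their squares all are.
\end{exam}

\section{The Grothendieck semiring of $\RV$ modulo blowups}

\begin{defn}[$\RV$-categories]
An object of $\RV[k]$ is a pair $(U,f)$, where $U$ is a definable subset of a power of $\RV$ and $f : U \to (\RV^\times)^k$ is definable and finite-to-one. A morphism $(U,f) \to (V,g)$ is any definable bijection $U \to V$. The objects of $\RV[\leq k]$ are formal sums with one component in each $\RV[i]$, $i \leq k$, and $\RV[*]$ is the union of these categories. Thus $\gsk\RV[*] = \bigoplus_k \gsk\RV[k]$, which is a graded semiring under the cartesian product. The \emph{degree} of a nonzero element is the index of its last nonzero component.
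\end{defn}

\begin{nota}
A definable set $U \sub (\RV^\times)^k$ is regarded as the object $(U,\id)$ of $\RV[k]$. Let $H = \rv(\MM^+)$, and set
\[
e = [\{1\}] \in \gsk\RV[1], \qquad h = [H] \in \gsk\RV[1].
\]
The unit $1$ is the class of a point in $\RV[0]$. Note that $\RV^+ = H \sqcup \K^+ \sqcup H^{-1}$.
\end{nota}

The following definition is that of \cite[Definitions~5.24 and~5.25]{Yin13}.

\begin{defn}[Blowups]
Let $(U,f) \in \RV[i]$, $i \geq 1$, and suppose that $f$ remains finite-to-one when its $j$th coordinate is omitted. The \emph{elementary blowup} of $(U,f)$ is the set of pairs $(u,s) \in U \times \rv(\MM)$, with the map obtained from $f$ by multiplying the $j$th coordinate by $s$. The part $s \neq 0$ is placed in $\RV[i]$. The part $s=0$ is placed in $\RV[i-1]$, with the $j$th coordinate omitted. A \emph{blowup} of an object of $\RV[*]$ replaces a definable subset $C$ of one component, called the \emph{locus}, by an elementary blowup of an object isomorphic to $C$. Two objects, or their classes, are related by $\isp$ if finite sequences of blowups turn them into isomorphic objects.
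\end{defn}

A definable subset $C$ of the $i$th component is a locus exactly when it has a definable finite-to-one map to $(\RV^\times)^{i-1}$; for the ``if'' direction, append the constant coordinate $1$. Let $c$ be its class in $\gsk\RV[i-1]$. Then its class in $\gsk\RV[i]$ is $ce$, and the elementary blowup has class $c(1+2h)$. So, on isomorphism classes, blowups are exactly the moves
\begin{equation}\label{move}
x + ce \rightsquigarrow x + c(1+2h), \qquad c \text{ homogeneous}.
\end{equation}

\begin{lem}\label{cong}
The relation $\isp$ is the semiring congruence on $\gsk\RV[*]$ generated by $(e,1+2h)$. Related elements have the same degree.
\end{lem}
\begin{proof}
Consider two blowups of one object, with loci $C_1$ and $C_2$. A definable subset of a locus is a locus. So we may follow the first by blowing up $C_2 \mi C_1$ and the second by blowing up $C_1 \mi C_2$, and the results are isomorphic. Filling in a grid with such squares, we see that any two iterated blowups of one object have isomorphic iterated blowups. Hence $\isp$ is transitive, and it is the equivalence relation generated by the moves \eqref{move}. Adding an element to a move, or multiplying it by a homogeneous element, gives a move. So $\isp$ is the stated congruence. The moves preserve degree.
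\end{proof}

Set $Q = \gsk\RV[*]/\isp$ and $Q_k = \gsk\RV[\leq k]/\isp$. By Lemma~\ref{cong}, $Q_k$ consists of $0$ and the elements of $Q$ of degree $\leq k$. It is closed under taking summands, so the relation $\leq$ of $Q$ restricts to that of $Q_k$.

\begin{lem}\label{rvfull}
For $k \geq 1$, the full elements of $Q_k$ are those of degree $k$.
\end{lem}
\begin{proof}
In $Q$ we have $e = 1+2h$, so $1 \leq e$ and $h \leq e$. The set $H$ contains the distinct definable points $\rv(\imath), \rv(2\imath), \ldots$, so $Ne \leq h \leq e$ for all $N \in \N$. Both $\K^+$ and $H^{-1}$ embed definably in $H$, the first by multiplication by $\rv(\imath)$. Hence $[\RV^\times] \leq 6h \leq 6e \leq e$.

If $(U,f) \in \RV[i]$ and $i \leq k$, then $f$ is piecewise injective, so $[(U,f)] \leq N[\RV^\times]^i \leq Ne^k$ for some $N$. All multiples of $e^k$ are $\leq e^k$, and hence so is every element of $Q_k$. An element of degree $k$ is $\geq e^k$, because its last component has a definable point. So it is full. Elements of smaller degree are clearly not.
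\end{proof}

For the rest of this section, $T$ is power-bounded.

\begin{lem}\label{gammalift}
Let $U \sub (\RV^+)^n$ and $\gamma : U \to \Gamma$ be definable. Then $\gamma = \vrv \circ\, t$ for some definable $t : U \to \RV^+$.
\end{lem}
\begin{proof}
A parametrically definable function $\K^n \to \Gamma$ has finite image. Indeed, by Fact~\ref{sorts}(iii) and saturation it takes boundedly many values on each line $\{a\} \times \K$. Listing them in increasing order gives finitely many functions of $a \in \K^{n-1}$, and we use induction.

The fibers of $\vrv$ on $(\RV^+)^n$ are cosets of $(\K^+)^n$. So the definable set $\{(\vrv(u),\gamma(u)) : u \in U\}$ has finite fibers over $\Gamma^n$. By Fact~\ref{sorts}(ii), applied in $\cS$, it is semilinear with constants from $\vv(\cS^\times)$. It is therefore covered by the graphs of finitely many affine functions $\delta \mapsto \vv(c) + \sum_i \lambda_i\delta_i$, with $c \in \cS^+$ and $\lambda_i \in \Lambda$. Define $t$ piecewise by $t(u) = \rv(c)\prod_i u_i^{\lambda_i}$.
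\end{proof}

\begin{lem}\label{rvgen}
The graded ring $\ggk\RV[*]$ is generated by $e$ and $h$, and $h^2 = eh$ holds in it.
\end{lem}
\begin{proof}
The point $1$ splits $\K^+$ into two intervals, each definably bijective to $\K^+$. So $\K^+$ and both intervals have class $-e$. Split the pairs $(s,t) \in H^2$ according to whether $s/t$ lies in $H$, $H^{-1}$, or $\K^+$. The pieces are isomorphic to $H^2$, $H^2$, and $\K^+ \times H$. Thus $h^2 = 2h^2 - eh$, that is, $h^2 = eh$.

Consider the following initial segments of $\RV^+$:
\[
J_1 = \{s : s < 1\}, \quad J_2 = \{s : s \leq 1\}, \quad J_3 = H, \quad J_4 = H \cup \K^+, \quad J_5 = \RV^+.
\]
Their classes are $h-e$, $h$, $h$, $h-e$, and $2h-e$. Every nonempty parametrically definable initial segment $L$ of $\RV^+$ has the form $tJ_i$ with $t \in \RV^+$. Indeed, if $L$ splits a coset of $\K^+$, then Fact~\ref{sorts}(i) gives $i \in \{1,2\}$, and $t$ is determined by $L$. Otherwise $L$ is the preimage of a final segment of $\Gamma$. Then, by Fact~\ref{sorts}(ii), either $L = J_5$, or $i \in \{3,4\}$ and $\vrv(t)$ is determined by $L$.

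We show by induction on $n$ that $\ggk\RV[n]$ is spanned by the monomials of degree $n$ in $e$ and $h$. This is clear for $n=0$. Let $n \geq 1$ and $(U,f) \in \RV[n]$. After partitioning $U$ so that $f$ is injective with coordinates of constant sign, and changing signs, we may assume $U \sub (\RV^+)^n$. By Fact~\ref{qe} and saturation, the fibers of $U$ over $(\RV^+)^{n-1}$ have boundedly many convex components. A convex set is the difference of two nested initial segments, uniformly definable from it. So we may assume that every fiber $U_u$ is an initial segment.

Let $U'$ be the projection of $U$ to $(\RV^+)^{n-1}$. After partitioning $U'$, we have $U_u = t(u)J_i$ for all $u \in U'$, with $i$ fixed. The function $t$ may be taken definable: it is unique if $i \leq 2$, it is supplied by Lemma~\ref{gammalift} if $i \in \{3,4\}$, and we take $t=1$ if $i=5$. Then $(u,s) \mapsto (u,t(u)s)$ is a definable bijection $U' \times J_i \to U$. So $[U] = [U'][J_i]$, and the inductive hypothesis applies to $U'$.
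\end{proof}

\begin{cor}\label{twogen}
For $k \geq 1$, the group $Q_k^{\gp}$ is generated by $1$ and $h$.
\end{cor}
\begin{proof}
This group is a quotient of $\bigoplus_{i \leq k}\ggk\RV[i]$, so it is generated by the monomials $e^ah^b$ with $a+b \leq k$. Since $e^ah^b = (1+2h)^ah^b$ in $Q_k$, it is generated by $1,h,\ldots,h^k$. For $2 \leq b \leq k$ we have $h^b = eh^{b-1} = h^{b-1}+2h^b$ in the group, that is, $h^b = -h^{b-1}$.
\end{proof}

\section{The Grothendieck isomorphism}

\begin{defn}
The \emph{lift} of an object $(U,f)$ of $\RV[k]$ is
\[
\LL(U,f) = \{(a,u) \in \VF^k \times U : \rv(a) = f(u)\}.
\]
It is an object of $\VF[k]$, of dimension exactly $k$ if $U \neq \emptyset$. The lift of an object of $\RV[*]$ is the disjoint union of the lifts of its components.
\end{defn}

\begin{lem}\label{lift}
Isomorphic objects of $\RV[k]$ have isomorphic lifts.
\end{lem}
\begin{proof}
Identifying the underlying sets by the isomorphism, we may call the objects $(U,f)$ and $(U,g)$. By Lemmas~\ref{dim} and~\ref{skolem}, there is a definable function $\tilde g : \LL(U,f) \to (\VF^\times)^k$ with $\rv(\tilde g(a,u)) = g(u)$. With coordinatewise multiplication, $((a,u),z) \mapsto (a, z\tilde g(a,u), u)$ is a definable bijection from $\LL(U,f) \times (1+\MM)^k$ onto $\LL(U,(f,g))$. By symmetry,
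\[
\LL(U,f) \times (1+\MM)^k \cong \LL(U,(f,g)) \cong \LL(U,g) \times (1+\MM)^k.
\]
Since $\chig(1+\MM) = -1$ and $\chib(1+\MM) = 1$, the two lifts have the same $\chig$ and $\chib$. They also have the same dimension, so Theorem~\ref{class} applies.
\end{proof}

\begin{thm}[Yin]\label{main}
Let $T$ be power-bounded and $k \geq 0$. Every object of $\VF[k]$ is isomorphic to the lift of an object of $\RV[\leq k]$, and two objects of $\RV[\leq k]$ have isomorphic lifts if and only if they are related by $\isp$. Thus there is an isomorphism of monoids
\[
\int_+ : \gsk\VF[k] \longrightarrow \gsk\RV[\leq k]/\isp
\]
such that $\int_+[A] = [\mathbf U]/\isp$ if and only if $[A] = [\LL\mathbf U]$. Together these maps form an isomorphism of semirings $\gsk\VF_* \to \gsk\RV[*]/\isp$.
\end{thm}
\begin{proof}
Lifting respects disjoint unions and products. By Lemma~\ref{lift}, it induces a semiring homomorphism $\gsk\RV[*] \to \gsk\VF_*$. This sends $h$ to $w$, and $e$ to $[1+\MM] = [\MM] = 1+2w$. By Lemma~\ref{cong}, it factors through a homomorphism $\LL : Q \to \gsk\VF_*$, which takes elements of degree $k$ to classes of dimension $k$. It remains to show that it does so bijectively for each $k$.

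For $k=0$, both $Q_0$ and $\gsk\VF[0]$ are $\N$, and $\LL$ is the identity. For $k \geq 1$, consider the commutative square
\[
\begin{array}{ccc}
\{\text{elements of $Q$ of degree $k$}\} & \xrightarrow{\ \LL\ } & \{\text{classes of dimension $k$}\} \\[2pt]
\big\downarrow & & \big\downarrow \\[2pt]
Q_k^{\gp} & \xrightarrow{\ \LL\ } & \ggk\VF[k].
\end{array}
\]
The left arrow is bijective by Lemmas~\ref{cuntz} and~\ref{rvfull}, and the right arrow by Theorem~\ref{class}. The bottom arrow sends the generators $1$, $h$ of Corollary~\ref{twogen} to the basis $1$, $w$, so it is an isomorphism. Hence the top arrow is bijective, and we set $\int_+ = \LL^{-1}$.
\end{proof}

\begin{thm}\label{ring}
For every $T$ there is a ring isomorphism
\[
\ggk\VF_* \cong \Z[X]/(X+X^2), \qquad w \longmapsto X,
\]
and $\chig$, $\chib$ are the only ring homomorphisms $\ggk\VF_* \to \Z$. If $T$ is power-bounded, then $\int_+$ induces an isomorphism from this ring onto $\ggk\RV[*]/(1+2h-e)$.
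\end{thm}
\begin{proof}
The group $\ggk\VF_*$ is the direct limit of the groups $\ggk\VF[k]$. By Theorem~\ref{class} it is free on $1$ and $w$, and $(\chig,\chib)$ is a ring isomorphism onto $\Z \times \Z$. Since $w$ maps to $(-1,0)$, we have $w+w^2 = 0$, and the first sentence follows. The second is obtained by groupifying Theorem~\ref{main} and using Lemma~\ref{cong}.
\end{proof}

In the notation of \cite{Yin13}, the element $1+2h-e$ is $\mathbf 1_{\K} + [\mathbf J]$. The two specializations in \cite[Theorem~5.29]{Yin13}, labeled $g$ and $b$ there, send $e$ to $-1$ and $1$. They are therefore $\chig$ and $\chib$, and Proposition~\ref{euler} computes them from any quantifier-free definition of a set.

\end{document}
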